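# A short proof of the Kurlberg–Rudnick theorem on spacings between squares, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg and Rudnick proved that all correlation functions of the squares modulo a square-free integer are Poissonian, with error $O(s^{-1/2+\varepsilon})$, where $s$ is the mean spacing. We give a short proof. We expand the indicator function of the squares, bound each resulting term in two ways, and take a geometric mean of the two bounds. Refining one step gives the error $O(s^{-1+\varepsilon})$, in which the exponent $-1$ is optimal.

## 1. Introduction

Let $q$ be square-free, and let $\Omega_q$ be the set of squares in $\mathbb Z/q\mathbb Z$, including $0$. The mean spacing is
$$
s=\frac q{|\Omega_q|}=\prod_{p\mid q}s_p,\qquad\text{where } s_2=1\ \text{ and }\ s_p=\frac{2p}{p+1}\in\left[\tfrac32,2\right)\ \text{ for odd }p.
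$$
Thus $s\to\infty$ exactly when the number $\omega(q)$ of prime factors tends to infinity.

For $r\ge2$ and $h\in\mathbb Z^{r-1}$, let $N(h,q)$ be the number of $(y_1,\dots,y_r)\in\Omega_q^r$ with $y_i-y_{i+1}\equiv h_i \pmod q$ for all $i<r$. The *$r$-level correlation* of a bounded set $\mathcal C\subset\mathbb R^{r-1}$ is
$$
R_r(\mathcal C,q)=\frac1{|\Omega_q|}\sum_{h\in s\mathcal C\cap\mathbb Z^{r-1}}N(h,q).
$$
The *walls* are the hyperplanes $h_i+\dots+h_{j-1}=0$ for $1\le i<j\le r$.

**Theorem 1** (Kurlberg–Rudnick [KR, Theorem 1]). *Let $r\ge 2$, and let $\mathcal C\subset\mathbb R^{r-1}$ be a bounded convex set that meets no wall. Then, for all square-free $q$ and all $\varepsilon>0$,*
$$
R_r(\mathcal C,q)=\operatorname{vol}(\mathcal C)+O_{r,\mathcal C,\varepsilon}\big(s^{-1/2+\varepsilon}\big).
$$

By standard inclusion–exclusion, this implies that consecutive normalized gaps between squares become independent exponential variables as $\omega(q)\to\infty$.

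### Previous work

The proof in [KR] records which of the $y_i$ coincide modulo each prime. It uses Möbius inversion on set partitions, a family of lattices and their reduced bases, two lemmas on divisors of $q$, and a separate evaluation of the main term. For $r=2$, the same paper gives the better error $O(s^{-1+\varepsilon})$. Kurlberg extended the Poisson law to arbitrary moduli [K1] and to value sets of polynomials [K2].

The simplest earlier route I know is that of Granville and Kurlberg [GK], who prove a general criterion for sets defined by the Chinese remainder theorem. They expand $N(h,q)$ about its mean, which makes the main term immediate. They then treat small divisors by tiling with cubes. For large divisors they count, in several ranges, the tuples with a prescribed pattern of greatest common divisors.

Ford [F] has a very short argument for the analogous average over prime tuples. It uses local factors of the form $1+O(p^{-2})$, whereas here they are $1+O(p^{-1/2})$, and it gives no power saving.

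### What is new

Sections 2 and 3 prove Theorem 1 in full. The proof does not count coincidence patterns, use auxiliary lattices, or split divisors into ranges.

The idea is to expand each of the $r$ indicator functions, rather than $N(h,q)$. Every non-constant term then contains a factor of mean zero, and Cauchy–Schwarz saves $s^{-1/2}$ whatever the size of the modulus. Any second bound that decays with the modulus now suffices, *even if it loses a large power of $s$*. Coincidences modulo $p$ can therefore be estimated trivially.

The method also gives a stronger result, which to my knowledge is new for every $r\ge3$.

**Theorem 2.** *The error term in Theorem 1 can be replaced by $O_{r,\mathcal C,\varepsilon}(s^{-1+\varepsilon})$. For each $r\geq 2$, the exponent $-1$ is best possible.*

The expansion is of the type used by Montgomery and Vaughan [MV] for reduced residues. Variance bounds akin to part (b) of our lemma appear in [MV] and, for squares, in Aryan [A]. The geometric mean is a form of Rankin's trick, which is also used in [GK]. We assume no result from these papers.

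### Notation and inputs

Implied constants may depend on $r$, $\mathcal C$ and $\varepsilon$, but never on $q$ or its divisors. The symbol $\mathbb E$ denotes the mean of a periodic function of $x\in\mathbb Z$. By the Chinese remainder theorem, $\mathbb E\prod_pF_p=\prod_p\mathbb EF_p$ when each $F_p$ has period $p$.

We use two classical facts. For completeness, both are proved in the appendix.

**(W)** (Weil [W]; this is also the arithmetic input of [KR].) If $\chi$ is the Legendre symbol modulo an odd prime $p$, $k\ge1$, and $n_1,\dots,n_k$ are distinct modulo $p$, then
$$
\mathbb E\,\chi(x+n_1)\cdots\chi(x+n_k)\ll_k p^{-1/2}.
$$

**(G)** Fix a bounded convex set $K\subset\mathbb R^r$. For $1\le\ell\ll s$, the boundary of $sK$ meets $O_K((s/\ell)^{r-1})$ cubes of a grid of mesh $\ell$. In particular,
$$
|sK\cap\mathbb Z^r|=s^r\operatorname{vol}(K)+O_K(s^{r-1}).
$$

## 2. A lemma

For primes $p$ and square-free $d$, put
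$$
g_p=s_p1_{\Omega_p}-1,\qquad g_d=\prod_{p\mid d}g_p .
$$
Then $g_d$ has period $d$, $|g_d|\le1$, and $\mathbb Eg_d=0$ for $d>1$. Also $g_1=1$ and $g_2=0$. An integer is a square modulo $q$ exactly when it is a square modulo each $p\mid q$, so
$$
s\,1_{\Omega_q}=\prod_{p\mid q}(1+g_p)=\sum_{d\mid q}g_d. \tag{1}
$$

**Lemma.**

(a) *There is a constant $B=B(r)\ge6$ such that, if $1\le k\le r$ and $n_1,\dots,n_k$ are distinct modulo $p$, then*
$$
|\mathbb E\,g_p(x+n_1)\cdots g_p(x+n_k)|\le Bp^{-1/2}.
$$

(b) *For square-free $d>1$ and any finite interval $I\subset\mathbb Z$,*
$$
\mathbb E\Big|\sum_{t\in I}g_d(x+t)\Big|^2\le 6^{\omega(d)}|I|.
$$

*Proof.* Since $g_2=0$, we may take $p$ and $d$ odd. The function $g_p-\chi$ vanishes at non-squares, equals $-2/(p+1)$ at nonzero squares, and lies in $[0,1]$ at $0$. Hence $\mathbb E|g_p-\chi|\le2/p$. Replacing $g_p$ by $\chi$ one factor at a time changes the mean in (a) by at most $2k/p$, so (a) follows from (W).

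For (b), put $c_d(a)=\mathbb E\,g_d(x)g_d(x+a)$. If $p\nmid a$, then
$$
\sum_{x\bmod p}\chi(x)\chi(x+a)=\sum_{x\ne0}\chi(1+a/x)=-1,
$$
so the same replacement gives $|c_p(a)|\le5/p$. As $|c_p(0)|\le1$, we get $\sum_{a\bmod p}|c_p(a)|\le6$.

The sum of $g_d$ over a complete period is zero, so we may delete complete periods from $I$ and assume $|I|<d$. The mean square then equals
$$
\sum_{t,t'\in I}c_d(t'-t)\le|I|\sum_{a\bmod d}|c_d(a)|=|I|\prod_{p\mid d}\ \sum_{a\bmod p}|c_p(a)|\le6^{\omega(d)}|I|.\qquad\square
$$

## 3. Proof of Theorem 1

**Step 1: expansion.** For $n\in\mathbb R^r$, write $h(n)=(n_1-n_2,\dots,n_{r-1}-n_r)$. Put
$$
K=\{n\in\mathbb R^r: h(n)\in\mathcal C,\ 0\le n_r<1\},\qquad \Lambda=sK\cap\mathbb Z^r.
$$
The set $K$ is bounded and convex, with $\operatorname{vol}(K)=\operatorname{vol}(\mathcal C)$. Each $h\in s\mathcal C\cap\mathbb Z^{r-1}$ equals $h(n)$ for exactly $\lceil s\rceil$ points $n\in\Lambda$, and
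$$
\frac{N(h(n),q)}{|\Omega_q|}=s\,\mathbb E\prod_{i=1}^r1_{\Omega_q}(x+n_i).
$$
Inserting (1), we obtain $R_r(\mathcal C,q)=\sum_{\mathbf d}T(\mathbf d)$. Here $\mathbf d=(d_1,\dots,d_r)$ runs over all $r$-tuples of divisors of $q$, and
$$
T(\mathbf d)=\frac1{s^{r-1}\lceil s\rceil}\sum_{n\in\Lambda}E_{\mathbf d}(n),\qquad E_{\mathbf d}(n)=\mathbb E\prod_{i=1}^rg_{d_i}(x+n_i).
$$
By (G), $T(1,\dots,1)=\operatorname{vol}(\mathcal C)+O(1/s)$. It remains to bound the terms with $D:=\operatorname{lcm}(d_1,\dots,d_r)>1$.

**Step 2: a bound that decays with $s$.** Choose $i$ with $d_i>1$. Fix the coordinates $n_j$ with $j\ne i$, for which there are $O(s^{r-1})$ choices. By convexity, $n_i$ then runs over an interval $I$ with $|I|\ll s$. Using $|g_{d_j}|\le1$, Cauchy–Schwarz and Lemma (b), we get
$$
\Big|\sum_{n_i\in I}E_{\mathbf d}(n)\Big|\le\mathbb E\Big|\sum_{t\in I}g_{d_i}(x+t)\Big|\le\big(6^{\omega(D)}|I|\big)^{1/2}.
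$$
Hence
$$
T(\mathbf d)\ll B^{\omega(D)}s^{-\alpha},\qquad\text{with }\alpha=\tfrac12. \tag{2}
$$

**Step 3: a bound that decays with $D$.** For $n\in\Lambda$, put $\Delta=\prod_{i<j}|n_i-n_j|$. Since $\mathcal C$ is bounded and meets no wall, $1\le\Delta\ll s^{r^2}$. We have
$$
E_{\mathbf d}(n)=\prod_{p\mid D}\ \mathbb E\prod_{i:\,p\mid d_i}g_p(x+n_i).
$$
If $p\nmid\Delta$, the factor at $p$ has absolute value at most $Bp^{-1/2}$, by Lemma (a). If $p\mid\Delta$, we bound it by $1$. Thus $|E_{\mathbf d}(n)|\le B^{\omega(D)}(\Delta/D)^{1/2}$, and so
$$
T(\mathbf d)\ll B^{\omega(D)}s^{r^2}D^{-1/2}. \tag{3}
$$

**Step 4: the geometric mean.** This step works for any $\alpha\in(0,1]$ for which (2) holds. We may assume $\varepsilon<1$. Put $\theta=\varepsilon/(r^2+2)$. Multiplying the $(1-\theta)$-th power of (2) by the $\theta$-th power of (3) gives
$$
T(\mathbf d)\ll s^{-\alpha+(r^2+1)\theta}\,B^{\omega(D)}D^{-\theta/2}.
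$$
At most $2^{r\omega(D)}$ tuples $\mathbf d$ have least common multiple $D$. Therefore
$$
\sum_{\mathbf d\ne(1,\dots,1)}|T(\mathbf d)|\ll s^{-\alpha+(r^2+1)\theta}\prod_{p\mid q}\big(1+2^rBp^{-\theta/2}\big).
$$
Once $p$ exceeds a constant depending only on $r$ and $\theta$, the factor at $p$ is at most $(3/2)^\theta\le s_p^\theta$. So the product is $O(s^\theta)$, and
$$
R_r(\mathcal C,q)=\operatorname{vol}(\mathcal C)+O(s^{-\alpha+\varepsilon}).
$$
With $\alpha=\frac12$, this is Theorem 1. $\square$

**Remark.** The exponent does not come from the square-root cancellation in (W). Suppose Lemma (a) were known only with a bound $\eta_p\to0$, where we may assume $\eta_p\ge1/p$. Step 3 would give $T(\mathbf d)\ll s^{r^2}\prod_{p\mid D}\eta_p$. The factors in Step 4 would be at most $1+2^rB\eta_p^\theta$, which still tends to $1$. So any uniform $o(1)$ bound in (W) yields the same error term.

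## 4. Proof of Theorem 2

**The upper bound.** By Step 4, it suffices to prove (2) for every $\alpha\in(0,1)$. We do this by applying Cauchy–Schwarz to two factors instead of one.

If exactly one $d_i$ exceeds $1$, then $E_{\mathbf d}(n)=\mathbb Eg_{d_i}=0$. So suppose that $d_i,d_j>1$ with $i\ne j$. Let $Q=I_1\times\dots\times I_r$, where each $I_k$ consists of $\ell$ consecutive integers, and put $G_k(x)=\sum_{t\in I_k}g_{d_k}(x+t)$. Since $|G_k|\le\ell$, Lemma (b) gives
$$
\Big|\sum_{n\in Q}E_{\mathbf d}(n)\Big|=|\mathbb E\,G_1\cdots G_r|\le\ell^{r-2}\big(\mathbb EG_i^2\big)^{1/2}\big(\mathbb EG_j^2\big)^{1/2}\le6^{\omega(D)}\ell^{r-1}. \tag{4}
$$

Call $Q$ *dyadic* if $\ell\in\{1,2,4,\dots\}$ and each $I_k$ begins at a multiple of $\ell$. Two dyadic cubes are nested or disjoint, so the maximal dyadic cubes contained in $\Lambda$ partition $\Lambda$. Their sides satisfy $\ell\ll s$, so $\ell$ takes $O(\log 2s)$ values.

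If $Q$ is maximal, then the dyadic cube of side $2\ell$ containing it has points both inside and outside $sK$. The corresponding solid cube therefore meets the boundary of $sK$. By (G), there are $O((s/\ell)^{r-1})$ maximal cubes of side $\ell$. Summing (4) over the partition gives
$$
T(\mathbf d)\ll6^{\omega(D)}\,\frac{\log 2s}{s},
$$
which proves (2) for every $\alpha\in(0,1)$.

**Optimality.** Take $\mathcal C=(0,1)^{r-1}$, which meets no wall. Fix $w\ge1$, and let $q$ be a product of $w$ distinct primes, all tending to infinity. Then $s\to2^w$ from below, so eventually $s\mathcal C$ contains exactly $(2^w-1)^{r-1}$ integer points. By (3), each of the $2^{rw}-1$ terms with $D>1$ tends to zero. Hence
$$
R_r(\mathcal C,q)\longrightarrow(1-2^{-w})^{r-1}\le1-2^{-w}.
$$
So for every $w$ there is a square-free $q$ with $\omega(q)=w$ and $|R_r(\mathcal C,q)-\operatorname{vol}(\mathcal C)|\ge1/(2s)$. $\square$

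## Appendix: the two classical inputs

Nothing in this appendix is new, and a reader who accepts (G) and (W) may skip it.

**Proof of (G).** A grid cube that meets $\partial(sK)$ lies within distance $\ell\sqrt r$ of it. After rescaling, it suffices to show that the $\delta$-neighbourhood of $\partial K$ has volume $O_K(\delta)$ as $\delta\to0$.

This is clear if $K$ lies in a hyperplane. Otherwise, translate $K$ so that it contains a ball about the origin. By convexity, the neighbourhood then lies in $(1+c\delta)K\setminus(1-c\delta)K$ for some $c=c(K)$, and this set has volume $O_K(\delta)$. The count of integer points follows from the case $\ell=1$. $\square$

**Proof of (W).** We use Stepanov's method [S]. After translating $x$, the polynomial $f=\prod_i(X+n_i)\in\mathbb F_p[X]$ has a simple zero at $0$. Put $m=(p-1)/2$, and for $\sigma=\pm1$ let
$$
Z_\sigma=\{x\in\mathbb F_p:f(x)^m=\sigma\}.
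$$
By Euler's criterion, we must show that $|Z_1|-|Z_{-1}|\ll_k\sqrt p$. We may assume $p$ is large in terms of $k$. Let $L=2J-1$ be the largest odd integer with $(k+1)L^2<m$, so that $L\gg_k\sqrt p$. Fix $\sigma$.

The $m(L+1)$ polynomials
$$
X^{a+pj}f^{em}\qquad(0\le a<m,\quad 0\le j<J,\quad e\in\{0,1\})
$$
vanish at $0$ to the distinct orders $a+em+pj$, so they are linearly independent. Let $P$ lie in their span. Since $(X^p)'=0$, induction on $\nu$ gives
$$
f^\nu P^{(\nu)}=\sum_{j<J}\big(U_{j\nu}+V_{j\nu}f^m\big)X^{pj},
$$
where the polynomials $U_{j\nu},V_{j\nu}$ have degree less than $m+k\nu$ and depend linearly on $P$. On $Z_\sigma$, the right side agrees with
$$
H_\nu=\sum_{j<J}(U_{j\nu}+\sigma V_{j\nu})X^j.
$$

Requiring $H_0,\dots,H_{L-1}$ to be the zero polynomial imposes at most $L\big(m+(k+1)L\big)<m(L+1)$ homogeneous linear conditions. Some $P\ne0$ therefore satisfies them all. Since $L<p$ and $f$ has no zero in $Z_\sigma$, this $P$ vanishes to order at least $L$ at each point of $Z_\sigma$. Hence
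$$
L|Z_\sigma|\le\deg P\le(k+1)m+p(J-1)\le\frac{p(L+k)}2 .
$$
This holds for both signs, and $|Z_1|+|Z_{-1}|=p-k$. It follows that
$$
\big||Z_1|-|Z_{-1}|\big|\le k+kp/L\ll_k\sqrt p.\qquad\square
$$
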